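\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Semicontinuity in all dimensions]{Semicontinuity of the automorphism group for weakly pseudoconvex domains in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

One small chip destroys most of the symmetries of a square tile, while no small chip will make a lopsided tile square. Under a perturbation, symmetry may drop suddenly, but it should not jump up. For compact subgroups of a Lie group this is a theorem of Montgomery and Zippin \cite{MZ}, and for isometry groups of compact manifolds it is a theorem of Ebin \cite{Ebin}. In complex analysis the symmetries of a bounded domain $\Omega\subset\CC^n$ are its biholomorphic self-maps. They form a Lie group $\Aut(\Omega)$ acting properly on $\Omega$, and the question becomes:

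\begin{quote}
Suppose that $\Aut(\Omega_0)$ is compact and that $\Omega_j\to\Omega_0$. Does $\Aut(\Omega_j)$ embed in $\Aut(\Omega_0)$ once $j$ is large?
\end{quote}

The answer depends on how the domains converge.

\begin{definition}
Let $\Omega_j=\{\rho_j<0\}$, $j\ge0$, be domains in a fixed ball of $\CC^n$, where $\rho_j\in\cC^1(\CC^n)$ and $d\rho_j\ne0$ on $\{\rho_j=0\}$. We say that $\Omega_j\to\Omega_0$ {\it in the $\cC^1$-sense} if the $\rho_j$ can be chosen so that $\rho_j\to\rho_0$ and $d\rho_j\to d\rho_0$ uniformly on compact sets. The convergence is {\it in the $\cC^{1,\alpha}$-sense}, $0<\alpha<1$, if in addition
$$
|d\rho_j(z)-d\rho_j(z')|\le C|z-z'|^\alpha
$$
with $C$ independent of $j,z,z'$.
\end{definition}

This asks less than convergence in the $\cC^k$-topology of \cite{GKim}, $2\le k\le\infty$. Indeed, diffeomorphisms $\Phi_j\colon\overline\Omega_0\to\overline\Omega_j$ tending to the identity in $\cC^2$ can be extended to $\CC^n$ with the same property, and one takes $\rho_j=\rho_0\circ\Phi_j^{-1}$.

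For strongly pseudoconvex domains the question was answered affirmatively by Greene and Krantz, first for $\cC^\infty$ and then for $\cC^2$ convergence \cite{GK82,GK85}; see also \cite{GKKS}, and \cite{Joo} for CR manifolds. The answer is negative for Hausdorff convergence \cite{FP}, although the dimension of the group is still semicontinuous \cite{FMP}. Krantz \cite{KrRough} gave a Lipschitz counterexample and asked what happens in the $\cC^1$ and $\cC^{2-\epsilon}$ topologies. The work closest to ours is that of Greene and Kim \cite{GKim}; compare also \cite{KrConv}. They obtained semicontinuity for $\cC^\infty$ convergence of pseudoconvex domains to a domain of finite D'Angelo type in $\CC^2$, and for convex domains with $\cC^1$ boundary. Their finite type theorem is confined to dimension two because it needs the scaling method to converge \cite[Remark 2.4]{GKim}.

We remove the restriction on the dimension, lower the smoothness to $\cC^{1,\alpha}$, and replace finite type by a much weaker condition. Let $\Sigma\subset\partial\Omega_0$ be the union of all nonconstant analytic discs in $\partial\Omega_0$. Call $\Omega_0$ {\it exceptional} if $H_1(\overline\Omega_0;\RR)$ is nonzero and is spanned by loops lying in $\Sigma$.

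\begin{theorem}\label{main}
Let $\Omega_0\subset\CC^n$ be a bounded pseudoconvex domain which is not exceptional and has compact automorphism group. If bounded pseudoconvex domains $\Omega_j$ converge to $\Omega_0$ in the $\cC^{1,\alpha}$-sense for some $\alpha>0$, then for all large $j$ there is an injective Lie group homomorphism $\Aut(\Omega_j)\to\Aut(\Omega_0)$.
\end{theorem}

A domain is not exceptional if its boundary contains no analytic disc. So the theorem covers {\it all pseudoconvex domains of finite type with compact automorphism group, in every dimension}. A domain with first Betti number zero is not exceptional either, and in that case the boundary may even have Levi-flat pieces.

As in the scaling arguments of \cite{BP,Fr,GKim}, we turn translations in the imaginary normal direction into automorphisms. However, we construct no model domain. We pull the translations back to the bounded domains $\Omega_j$, where Montel's theorem always applies. The work lies in showing that the resulting automorphisms do not stay in a compact set, and for this we follow the translations over very long times. The same argument answers a question of Kim and Krantz for the domains considered here (Corollary \ref{oneparam}).

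In Section 3 we show that semicontinuity fails for pseudoconvex domains converging in the $\cC^1$-sense. This gives a negative answer to the $\cC^1$ question of \cite{KrRough}.

\section{Stably-interior points and the semicontinuity theorem\\ for domains with $\cC^{1,\alpha}$ boundary}

Throughout this section $\Omega_j$, $j\geq 0$, are bounded pseudoconvex domains and $\Omega_j\to\Omega_0$ in the $\cC^{1,\alpha}$-sense. Statements involving $j$ are meant for large $j$. Positive constants $c,C$ do not depend on $j$, and maps converge uniformly on compact sets. We write $\HH=\{\zeta\in\CC:\re\zeta>0\}$.

\begin{definition}[\cite{GKim}]
A point $p\in\Omega_0$ is {\it stably-interior} if there is $\delta>0$ such that $\dist(\varphi(p),\partial\Omega_j)>\delta$ for all large $j$ and all $\varphi\in\Aut(\Omega_j)$.
\end{definition}

\begin{theorem}\label{stable}
If $\Omega_0$ is not exceptional and the identity component of $\Aut(\Omega_0)$ is compact, then every point of $\Omega_0$ is stably-interior.
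\end{theorem}

We recall two facts. By Kerzman and Rosay \cite{KR}, a bounded pseudoconvex domain with $\cC^1$ boundary carries a continuous plurisubharmonic function $\psi$ with values in $[-1,0)$ such that $\{\psi\le t\}$ is compact for each $t<0$. By Hartogs' theorem, if $W\subset\CC^k\times\CC$ is a pseudoconvex open set and $R(z)$ is the radius of the largest disc about a fixed $\zeta_0$ in $\{\zeta:(z,\zeta)\in W\}$, then $-\log R$ is plurisubharmonic where $R>0$. We also need the following known form of tautness.

\begin{lemma}\label{taut}
A holomorphic map $g$ from a connected manifold into $\overline\Omega_0$ has its image either in $\Omega_0$ or in $\partial\Omega_0$.
\end{lemma}

\begin{proof}
Suppose that $g(z_0)\in\partial\Omega_0$, and let $e$ be the inner unit normal there. On a small ball about $z_0$ and for small $t>0$, the map $g+te$ has values in $\Omega_0$, and $\log\big(t/\dist(g+te,\partial\Omega_0)\big)$ is plurisubharmonic and at most $\log 2$. It is nonnegative at $z_0$, and it tends to $-\infty$ on the open set $g^{-1}(\Omega_0)$ as $t\to0$. By the sub-mean value inequality that set misses the ball. So $g^{-1}(\partial\Omega_0)$ is open and closed.
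\end{proof}

In the next five lemmas we assume that $\Omega_0$ is not exceptional and that $p\in\Omega_0$ is {\it not} stably-interior. After passing to a subsequence, Lemma \ref{taut} gives $\varphi_j\in\Aut(\Omega_j)$ converging to a holomorphic map $\varphi\colon\Omega_0\to\partial\Omega_0$. Put
$$
J_j=\det\varphi_j',\qquad T_j=-\log|J_j(p)|.
$$
Since $\partial\Omega_0$ has no interior, $\det\varphi'\equiv0$, and so $T_j\to\infty$. We call a sequence of numbers $x_j$ {\it negligible} if $T_j^mx_j\to0$ for every $m$. A sequence of functions is negligible if this holds uniformly on compact sets. If $x_j$ is negligible, so is $T_j^m|x_j|^s$ for all $m$ and all $s>0$.

\begin{lemma}\label{topology}
The sequence $\rho_j\circ\varphi_j$ is negligible, and $H_1(\Omega_0;\RR)=0$.
\end{lemma}

\begin{proof}
The functions $J_j$ are zero-free and locally uniformly bounded. Harnack's inequality for $\log(C/|J_j|)$ gives $|J_j|\le e^{-cT_j}$ on any given compact set. Cauchy's estimate for $\varphi_j^{-1}$ gives $|J_j|^{-1}\le C\dist(\varphi_j,\partial\Omega_j)^{-n}$. The first assertion follows.

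The flow of a smooth vector field pointing out of $\Omega_0$ gives a collar of $\partial\Omega_0$. Along each line of the collar, $\rho_0$ and $\rho_j$ increase strictly and change sign. Let $U$ be the union of $\Omega_0$ and the collar. Then the inclusions into $U$ of $\Omega_0$, $\overline\Omega_0$, $\Omega_j$, and of $\{\rho_0<-\tau\}$ for small $\tau>0$, are homotopy equivalences.

Let $\gamma$ be a cycle with nonzero class in $H_1(\Omega_0;\RR)$. Its class in $\Omega_j$ is nonzero, hence so is that of $\varphi_j\circ\gamma$. The latter cycle is homotopic in $U$ to $\varphi\circ\gamma$. Thus $\varphi_*\colon H_1(\Omega_0;\RR)\to H_1(\overline\Omega_0;\RR)$ is injective, and therefore bijective, as these spaces have the same finite dimension. If they were nonzero, $\varphi$ would be nonconstant, its image would lie in $\Sigma$, and $\Omega_0$ would be exceptional.
\end{proof}

Define complex linear forms on $\CC^n$ by
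$$
\beta_j(z)=2\,\partial\rho_j(\varphi_j(z)),\qquad \beta_0(z)=2\,\partial\rho_0(\varphi(z))\neq0 .
$$
The $\beta_j$ are uniformly $\alpha$-H\"older on compact sets and converge to $\beta_0$. For $v\in\CC^n$,
\begin{equation}\label{taylor}
\rho_j(\varphi_j(z)+v)=\rho_j(\varphi_j(z))+\re\beta_j(z)v+O(|v|^{1+\alpha}).
\end{equation}

Bedford and Forn\ae ss \cite{BF} observed that the argument of the normal is pluriharmonic along a complex manifold in a smooth pseudoconvex boundary. We need a quantitative version for maps which are only close to the boundary.

\begin{lemma}\label{mean}
Let $U\subset\Omega_0$ be open, let $\nu\colon U\to\CC^n$ be holomorphic with $\re\beta_0\nu<0$, and let $\theta_j$ be the principal argument of $-\beta_j\nu$. For each compact $K\subset U$ there are $r>0$ and a negligible sequence $\eta_j>0$ such that
$$
\Big|\theta_j(z)-\frac1{2\pi}\int_0^{2\pi}\theta_j(z+e^{it}v)\,dt\Big|\le\eta_j\qquad(z\in K,\ |v|\le r).
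$$
\end{lemma}

\begin{proof}
Choose $r$ so that all the discs $z_\lambda=z+\lambda v$, $|\lambda|\le1$, lie in a compact set $K'\subset U$, and so that $\theta_j$ oscillates by less than $\pi/8$ on each. Fix one disc. Let $h$ be holomorphic for $|\lambda|<1$ and continuous for $|\lambda|\le 1$, with $\re h(0)=0$ and $\im h(\lambda)=\theta_j(z_\lambda)$ for $|\lambda|=1$. These boundary data are uniformly H\"older, so $h$ exists and $|h|\le C$. The function $E(\lambda)=\theta_j(z_\lambda)-\im h(\lambda)$ vanishes on the unit circle, and $|E|<\pi/8$. We must estimate $E(0)$.

Let $s_j=\max_{K'}|\rho_j\circ\varphi_j|^{1/2}$, which is negligible, and set
$$
Q(\lambda,\tau)=\varphi_j(z_\lambda)+s_je^{\tau-h(\lambda)}\nu(z_\lambda).
$$
For $|\tau|\le4$, formula \eqref{taylor} gives
$$
s_j^{-1}\rho_j(Q(\lambda,\tau))=-|(\beta_j\nu)(z_\lambda)|\,e^{\re(\tau-h(\lambda))}\cos\big(\im\tau+E(\lambda)\big)+O(s_j^\alpha).
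$$
Hence the largest disc about $\pm i\pi/4$ in $\{\tau:Q(\lambda,\tau)\in\Omega_j\}$ has radius
$$
R_\pm(\lambda)=\pi/4\mp E(\lambda)+O(s_j^\alpha).
$$
The set $\{|\lambda|<1,\ Q\in\Omega_j\}$ is pseudoconvex, so $-\log R_\pm$ is subharmonic. By the maximum principle $R_\pm(0)\ge\pi/4-Cs_j^\alpha$. The two signs together give $|E(0)|\le Cs_j^\alpha$.
\end{proof}

\begin{lemma}\label{normal}
There are holomorphic $\CC^n$-valued maps $\nu_j$, defined on domains exhausting $\Omega_0$ and converging to a map $\nu_0$, such that $a:=-\beta_0\nu_0$ is real and positive and $\im\beta_j\nu_j$ is negligible.
\end{lemma}

\begin{proof}
We first find $\nu_0$. Letting $j\to\infty$ in Lemma \ref{mean} shows that $\arg\beta_0\nu$ is locally pluriharmonic whenever $\nu$ is holomorphic and $\beta_0\nu\ne0$. Near a given point choose a constant vector $e$ with $\beta_0e\ne0$. Let $e'$ be any constant vector, and put $g=\beta_0e'/\beta_0e$. Taking $\nu=e+the'$, with $h$ holomorphic and $t$ real, and differentiating at $t=0$, we find that $\im(hg)$ is pluriharmonic. The choices $h=1,i,z_1,iz_1$ give $\partial\bar\partial g=\partial\bar\partial(z_1g)=0$. Hence $dz_1\wedge\bar\partial g=0$, and $g$ is holomorphic.

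Thus $\ker\beta_0$ is a holomorphic subbundle of $\Omega_0\times\CC^n$. The quotient line bundle is topologically trivialized by $\beta_0$, so it is holomorphically trivial because $\Omega_0$ is Stein. By Cartan's Theorem B, a zero-free section lifts to a holomorphic $\nu\colon\Omega_0\to\CC^n$ with $\beta_0\nu\ne0$. Since $H_1(\Omega_0;\RR)=0$, the function $\arg(-\beta_0\nu)$ has a single-valued branch, and this branch is $\im f$ for a holomorphic $f$. Set $\nu_0=e^{-f}\nu$.

Now let $\theta_j=\arg(-\beta_j\nu_0)$, so that $\theta_j\to0$. Fix $D=\{\rho_0<-\tau\}\ni p$ with $\tau>0$ small, so that $D$ is connected and $H_1(D;\RR)=0$. Choose a pseudoconvex open set $U$ with $D\Subset U\Subset\Omega_0$, and apply Lemma \ref{mean} on a compact neighborhood of $\overline U$. Let $\theta_j^*=\theta_j*\chi$, where $\chi$ is a fixed radial mollifier with small support. Then $|\theta_j^*-\theta_j|\le\eta_j$ on $U$. Each derivative $\sigma=\partial^\mu\theta_j^*=\theta_j*\partial^\mu\chi$ is bounded in $\cC^3$ uniformly in $j$, and satisfies the inequality of Lemma \ref{mean} with $C_\mu\eta_j$ in place of $\eta_j$. By Taylor's formula,
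$$
\Big|\sum_{k,l}\sigma_{z_k\bar z_l}v_k\bar v_l\Big|\le C_\mu(\eta_j+|v|^3)
$$
on $U$ for small $v$. Taking $|v|=\eta_j^{1/3}$, we see that $i\partial\bar\partial\theta_j^*$ and all its derivatives are negligible on $U$.

As $U$ is Stein, $i\partial\bar\partial$ maps $\cC^\infty(U,\RR)$ onto the space of smooth real $d$-exact $(1,1)$-forms. This space is closed, by de Rham's theorem, so it is a Fr\'echet space. The open mapping theorem yields real functions $g_j$ with $i\partial\bar\partial g_j=i\partial\bar\partial\theta_j^*$ and $\sup_D|g_j|$ negligible. On $D$ write $\theta_j^*-g_j=\im f_j$, with $f_j$ holomorphic and $\re f_j(p)=0$. Then $f_j\to0$ and $\theta_j-\im f_j$ is negligible on $D$.

Carry this out for each member of an exhaustion $D_1\Subset D_2\Subset\cdots$ by such domains. If $k(j)\to\infty$ slowly enough, then $D_{k(j)}\subset\Omega_j$, and the function $f_j$ constructed for $D_{k(j)+1}$ satisfies
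$$
|f_j|+T_j^{k(j)}|\theta_j-\im f_j|\le1/k(j)\quad\text{on }D_{k(j)}.
$$
Take $\nu_j=e^{-f_j}\nu_0$ on $D_{k(j)}$.
\end{proof}

Fix an open ball $B\Subset\Omega_0$ and put
$$
\epsilon_j=\min_{\overline B}|\rho_j\circ\varphi_j|,\qquad u_j=-\epsilon_j^{-1}\rho_j\circ\varphi_j>0,\qquad a_j=-\re\beta_j\nu_j .
$$
Then $\epsilon_j$ is negligible and $a_j\to a$. The pulled-back translations are the uniformly bounded holomorphic maps
\begin{equation}\label{flow}
F_j^\zeta(z)=\varphi_j^{-1}\big(\varphi_j(z)+\epsilon_j\zeta\nu_j(z)\big),
\end{equation}
defined on $W_j=\{(z,\zeta):\varphi_j(z)+\epsilon_j\zeta\nu_j(z)\in\Omega_j\}$. By \eqref{taylor} and Lemma \ref{normal}, for each fixed $m$,
\begin{equation}\label{depth}
-\epsilon_j^{-1}\rho_j\big(\varphi_j(z)+\epsilon_j\zeta\nu_j(z)\big)=u_j(z)+a_j(z)\re\zeta+o(1),
\end{equation}
uniformly for $z$ in a compact set and $|\zeta|\le T_j^m$.

\begin{lemma}\label{limit}
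{\rm(1)} For each compact $K\subset\Omega_0$ there is $c>0$ such that $u_j\ge c$ on $K$ and, for each fixed $m$, the point $F_j^\zeta(z)$ is defined when $z\in K$, $\re\zeta\ge-c$ and $|\zeta|\le T_j^m$.

{\rm(2)} Along a subsequence, $F_j^\zeta(z)$ converges on a neighborhood of $\Omega_0\times\overline\HH$ to a holomorphic map $F^\zeta(z)$ with values in $\Omega_0$. We have $F^0=\mathrm{id}$, and $F^\zeta\ne\mathrm{id}$ for some $\zeta\in\HH$.
\end{lemma}

\begin{proof}
Let $u(z)=\liminf_{j\to\infty,\,z'\to z}u_j(z')\in[0,\infty]$ and
$$
W=\{(z,\zeta)\in\Omega_0\times\CC:\ u(z)+a(z)\re\zeta>0\}.
$$
By \eqref{depth}, $W$ is the increasing union over $k$ of the interiors of $\bigcap_{j\ge k}W_j$. Over any ball compactly contained in $\Omega_0$ the sets $W_j$ are pseudoconvex, hence so is $W$. Hartogs' theorem with $\zeta_0=1$ shows that the nonpositive function $-\log(1+u/a)$ is plurisubharmonic. It is negative on $B$, where $u\ge1$, so it is negative everywhere. Thus $u>0$, and (1) follows from this and \eqref{depth}.

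By the choice of $\epsilon_j$, some $z^*\in\overline B$ has $u(z^*)\le1$. Keeping $u$ and $W$ as they are, pass to a subsequence along which $F_j\to F$ on $W$ and $u_j(z_j)\to u(z^*)$ for suitable $z_j\to z^*$. The set $W$ is connected and $F^0=\mathrm{id}$, so $F$ has values in $\Omega_0$ by Lemma \ref{taut}. Suppose that $F^\zeta=\mathrm{id}$ for all $\zeta\in\HH$. Then $F^\zeta(z)=z$ on all of $W$. For $\zeta=-u(z^*)/(2a(z^*))$, the points $z_j'=F_j^\zeta(z_j)$ tend to $z^*$, while $u_j(z_j')\to u(z^*)/2$ by \eqref{depth}. This contradicts the definition of $u(z^*)$.
\end{proof}

Since $\nu_j$ is not constant, the $F_j^\zeta$ need not form a flow. They nearly do, even over long times.

\begin{lemma}\label{compose}
Let $K,K'\subset\Omega_0$ be compact. Suppose that $z\in K$, that $\zeta,\zeta'\in\overline\HH$ have modulus at most $T_j^3$, and that $F_j^{\lambda}(z)\in K'$ for all $\lambda$ in the segment $[0,\zeta]$. Then
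$$
\big|F_j^{\zeta'}(F_j^\zeta(z))-F_j^{\zeta+\zeta'}(z)\big|\le C/T_j\qquad\text{for }j\ge j_0(K,K').
$$
In particular $F^{\zeta'}\circ F^\zeta=F^{\zeta+\zeta'}$ for $\zeta,\zeta'\in\overline\HH$.
\end{lemma}

\begin{proof}
By Lemma \ref{limit}(1) and Cauchy's estimate, $\lambda\mapsto F_j^\lambda(z)$ sends a neighborhood $N$ of $[0,\zeta]$ of fixed width into a fixed compact subset of $\Omega_0$. On $N$ we have $|\beta_j(F_j^\lambda(z))-\beta_j(z)|\le C(\epsilon_jT_j^3)^\alpha$ by \eqref{flow}. So, by Lemma \ref{normal}, the holomorphic function
$$
b(\lambda)=\beta_j(z)\,\nu_j(F_j^\lambda(z))
$$
has uniformly negligible imaginary part on $N$. Its derivative is therefore uniformly negligible on $[0,\zeta]$. It follows that the bounded vector $v=\nu_j(F_j^\zeta(z))-\nu_j(z)$ has $\beta_j(z)v=b(\zeta)-b(0)$ negligible.

By \eqref{taylor} and the bound $u_j(z)\ge c$, the disc
$$
q(\lambda)=\varphi_j(z)+\epsilon_j\big((\zeta+\zeta')\nu_j(z)+\lambda\zeta'v\big),\qquad|\lambda|<T_j,
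$$
lies in $\Omega_j$. The bounded map $\varphi_j^{-1}\circ q$ takes the value $F_j^{\zeta+\zeta'}(z)$ at $0$ and the value $F_j^{\zeta'}(F_j^\zeta(z))$ at $1$. The Schwarz lemma finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stable}]
Suppose that $p$ is not stably-interior, and keep the notation above. Put $G=\Aut(\Omega_0)$ and $g_j(\zeta)=F_j^\zeta(p)$. We shall show that $F^\zeta=\mathrm{id}$ for all $\zeta\in\HH$, contrary to Lemma \ref{limit}(2).

\smallskip
{\it Step 1. There is a compact $K_1\subset\Omega_0$ such that}
\begin{equation}\label{imag}
g_j(it)\in K_1,\qquad|\det(F_j^{it})'(p)|\ge c\qquad(-T_j^3\le t\le T_j^3).
\end{equation}
We use a first-exit argument like the one in \cite[Section 3]{FMP}. The action is proper, so the orbit $Gp$ is a closed submanifold of $\Omega_0$. Its component through $p$ is compact by hypothesis. Hence $p$ has a compact neighborhood $K_1\subset\Omega_0$ whose boundary misses $Gp$. Let $t_j\le T_j^3$ be maximal such that $g_j(it)\in K_1$ for $|t|\le t_j$.

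If $|s_j|\le t_j$, every subsequential limit of $F_j^{is_j}$ sends $p$ into $K_1$, and so maps $\Omega_0$ into itself by Lemma \ref{taut}. Consequently, for each compact $K$, the sets $F_j^{it}(K)$ with $|t|\le t_j$ lie in one compact $K'\subset\Omega_0$. Lemma \ref{compose} now shows that limits of $F_j^{is_j}$ and $F_j^{-is_j}$ along a common subsequence are inverse to each other. All these limits therefore belong to $G$.

If $t_j<T_j^3$ for infinitely many $j$, then one of $g_j(\pm it_j)$ lies in $\partial K_1$ for those $j$, and in the limit $Gp$ meets $\partial K_1$. So $t_j=T_j^3$. The bound on the determinant holds because every limit is an automorphism.

\smallskip
{\it Step 2. There is a compact $K_2\subset\Omega_0$ which contains the image under $g_j$ of the triangle}
$$
\Theta_j=\{x+iy:\ x\ge0,\ |y|+T_jx\le T_j^3\}.
$$
Let $\psi$ be the Kerzman--Rosay function of $\Omega_0$. Put $M_1=\max_{K_1}\psi$, fix $M_2\in(M_1,0)$, and let $K_2=\{\psi\le M_2\}$. Suppose that, for infinitely many $j$, some point of $\Theta_j$ is not mapped into $\{\psi<M_2\}$. Choose such a point $x_j+iy_j$ with $x_j$ minimal. Then $0<x_j\le T_j^2$, the set $\Theta_j\cap\{x\le x_j\}$ is mapped into $K_2$, and $\psi(g_j(x_j+iy_j))=M_2$.

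The maps $\tilde g_j(\zeta)=g_j(x_j\zeta+iy_j)$ are defined for $\zeta\in\overline\HH$, $|\zeta|\le T_j$. A subsequence converges on $\HH$ to a map $g$ with $g(1)\in K_2$ and $\psi(g(1))=M_2$. By Lemma \ref{taut}, $g(\HH)\subset\Omega_0$.

On the triangle $\{x\ge0,\ |y|\le T_j(1-x)\}$ we have $\psi\circ\tilde g_j\le M_2$, and on its vertical side $\psi\circ\tilde g_j\le M_1$. For each $y_0\in\RR$ this triangle eventually contains the half-disc $\HH\cap\{|\zeta-iy_0|<1/2\}$. There $\psi\circ\tilde g_j\le M_1+(M_2-M_1)\omega$, where $\omega$ is the harmonic measure of the semicircle. The same bound holds for $\psi\circ g$. So the bounded subharmonic function $\psi\circ g$ has upper limit at most $M_1$ at every point of $i\RR$. By the Phragm\'en--Lindel\"of principle $\psi(g(1))\le M_1$, a contradiction.

\smallskip
{\it Step 3. For all large real $x$,}
\begin{equation}\label{poly}
|\det(F^x)'(p)|\ge c\,x^{-n}.
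\end{equation}
The function $L_j=\log|J_j\circ g_j|+T_j$ is harmonic near $\Theta_j$, and $L_j\le T_j+C$ on $\Theta_j$ by Step 2. Differentiating \eqref{flow} at $p$ gives
\begin{equation}\label{jac}
e^{L_j(\zeta)}\,|\det(F_j^\zeta)'(p)|=|\det(I+\zeta A_j)|,\qquad A_j=\epsilon_j\varphi_j'(p)^{-1}\nu_j'(p).
\end{equation}
By Lemma \ref{limit}(1), $\dist(\varphi_j(p),\partial\Omega_j)\ge c\epsilon_j$. Cauchy's estimate for $\varphi_j^{-1}$ then bounds $A_j$, and we may assume that $A_j\to A$.

Consider the harmonic function $L_j(\zeta)-n\log|1+\zeta|$ on the half-disc $\HH\cap\{|\zeta|<T_j^2/2\}\subset\Theta_j$. It is at most $C$ on the diameter, by \eqref{imag} and \eqref{jac}, and at most $T_j+C$ on the semicircle. Seen from a fixed $x>0$, the semicircle has harmonic measure $O(T_j^{-2})$. Therefore $\limsup_jL_j(x)\le C+n\log(1+x)$, with $C$ independent of $x$. Now \eqref{jac} gives
$$
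|\det(F^x)'(p)|\ge c\,|\det(I+xA)|\,(1+x)^{-n}.
$$
As $\det(I+xA)$ is a nonzero polynomial, \eqref{poly} follows.

\smallskip
{\it Step 4.} Let $f=F^1$. Its iterates are the maps $F^k$, $k=1,2,\dots$, and $F^k(p)\in K_2$ by Step 2. A theorem of H.~Cartan \cite{Cartan} says that a holomorphic self-map of a bounded domain is an automorphism if some limit of its iterates has Jacobian determinant not identically zero. So if $f\notin G$, there is $k$ with $|\det(F^k)'|\le1/2$ on $K_2$. The chain rule then gives $|\det(F^{kl})'(p)|\le2^{-l}$ for all $l$, contradicting \eqref{poly}.

Hence $f\in G$. By the semigroup law, the maps $f^{-k}\circ F^{\zeta+k}$, $\re\zeta>-k$, agree where they are defined. They extend $\zeta\mapsto F^\zeta(z)$ to a bounded entire map. By Liouville's theorem $F^\zeta=F^0=\mathrm{id}$.
\end{proof}

The passage from stably-interior points to semicontinuity is known; in \cite{GKKS,GKim} it is made through Ebin's theorem. For completeness we give a short version, based on the averaging of almost homomorphisms due to Grove, Karcher and Ruh \cite{GKR}.

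\begin{proof}[\bf Proof of Theorem \ref{main}]
Write $G_j=\Aut(\Omega_j)$ and $G=\Aut(\Omega_0)$, and fix $p\in\Omega_0$. By Theorem \ref{stable} the orbits $G_jp$ lie in one compact subset of $\Omega_0$, so $G_j$ is compact. Given $\varphi_j\in G_j$, limits of $\varphi_j$ and $\varphi_j^{-1}$ along a common subsequence map $\Omega_0$ into itself, by Lemma \ref{taut}, and are mutually inverse. Thus every subsequential limit of $\varphi_j$ lies in $G$.

By Cartan's uniqueness theorem, $g\mapsto(g(p),g'(p))$ embeds $G$ as a compact submanifold of $\CC^n\times\CC^{n\times n}$. For $\varphi\in G_j$ let $h_j(\varphi)\in G$ correspond to the point of this submanifold nearest to $(\varphi(p),\varphi'(p))$. Then $h_j$ is continuous, and $h_j(\varphi_j)\to g$ whenever $\varphi_j\to g$. Realize $G$ as a group of unitary matrices. It follows that the {\it defect} $\sup_{x,y}\|h_j(xy)-h_j(x)h_j(y)\|$ tends to $0$.

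For a continuous $h\colon G_j\to G$ of small defect $q$, let
$$
m(x)=\int_{G_j}h(xy)h(y)^{-1}\,dy,
$$
with normalized Haar measure. The integrand lies in $G$, within $q$ of $h(x)$, so $\dist(m(x),G)=O(q^2)$. Also
$$
m(xx')=\int_{G_j}\big[h(xx'y)h(x'y)^{-1}\big]\big[h(x'y)h(y)^{-1}\big]\,dy=m(x)m(x')+O(q^2),
$$
since the brackets are within $2q$ of their means $m(x)$ and $m(x')$. Projecting $m$ to $G$ gives a map within $O(q)$ of $h$ with defect $O(q^2)$. The constants depend only on $G$. Iterating from $h_j$, we obtain in the limit continuous homomorphisms $\tilde h_j\colon G_j\to G$ with $\sup\|\tilde h_j-h_j\|\to0$.

Let $N_j=\ker\tilde h_j$. Every sequence $\kappa_j\in N_j$ converges to the identity. Hence so do the holomorphic maps $S_j(z)=\int_{N_j}\kappa(z)\,d\kappa$, which are therefore injective on a fixed ball about $p$. Since $S_j\circ\kappa=S_j$, each $\kappa\in N_j$ is the identity near $p$, and so everywhere. Thus $\tilde h_j$ is injective.
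\end{proof}

Kim and Krantz \cite[Question 8.5]{KK} asked whether a smoothly bounded domain with noncompact automorphism group admits a noncompact one-parameter group of automorphisms.

\begin{corollary}\label{oneparam}
Let $\Omega\subset\CC^n$ be a bounded pseudoconvex domain with $\cC^{1,\alpha}$ boundary which is not exceptional, for instance one of finite type. If $\Aut(\Omega)$ is noncompact, then it has a closed subgroup isomorphic to $\RR$.
\end{corollary}

\begin{proof}
The constant sequence $\Omega_j=\Omega$ has no stably-interior point. By Theorem \ref{stable} the identity component of $\Aut(\Omega)$ is noncompact, and every noncompact connected Lie group has such a subgroup.
\end{proof}

\begin{remark}
The assumption that $\Omega_0$ is not exceptional served only to give $H_1(\Omega_0;\RR)=0$, which makes the maps $\nu_j$ of Lemma \ref{normal} single-valued. We do not know whether Theorem \ref{main} holds for exceptional domains, such as the worm domains of Diederich and Forn\ae ss \cite{DF}.
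\end{remark}

\section{The case of pseudoconvex domains with $\cC^1$ boundary}

For convex domains $\cC^1$ regularity is enough \cite[Theorem 3.1]{GKim}. For pseudoconvex domains it is not.

\begin{theorem}\label{example}
There are a bounded pseudoconvex domain $\Omega_0\subset\CC^2$ with $\cC^1$ boundary and strongly pseudoconvex domains $\Omega_j$ with real-analytic boundary, converging to $\Omega_0$ in the $\cC^1$-sense, such that $\Aut(\Omega_0)\cong O(2)$ while each $\Aut(\Omega_j)$ contains $(\ZZ/2)^3$. In particular no $\Aut(\Omega_j)$ embeds in $\Aut(\Omega_0)$.
\end{theorem}

\begin{proof}
For $\epsilon\ge0$ let
$$
M_\epsilon=\{\xi\in\HH^2:\ \re\xi_1\,\re\xi_2>1+\epsilon|\xi_1\xi_2|^2\}.
$$
This is a sublevel set of the strictly plurisubharmonic function $\log(1+\epsilon|\xi_1\xi_2|^2)-\log\re\xi_1-\log\re\xi_2$. It is invariant under $\gamma_s(\xi)=(e^s\xi_1,e^{-s}\xi_2)$, $s\in\RR$, and under the exchange of coordinates. Let $\Gamma$ be the group generated by $\gamma_{2\pi}$. With principal logarithms, put
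$$
w=\frac1{\xi_1\xi_2},\qquad k(w)=w-w\log w,\qquad z=\exp\big(i\log\xi_1-ik(w)\big).
$$
The pair $(z,w)$ determines $\xi$ exactly up to $\Gamma$, so it identifies $\HH^2/\Gamma$ with an open set $V\subset\CC^2$. Let $\Omega^\epsilon\subset V$ correspond to $M_\epsilon/\Gamma$. We take $\Omega_0=\Omega^0$ and $\Omega_j=\Omega^{1/j}$ for large $j$.

\smallskip
{\it Regularity and convergence.} Write
$$
r=-\log|z|,\qquad\vartheta=\arg\xi_1=r+\im k(w),\qquad\sigma+i\sigma'=e^{i\vartheta}w .
$$
Then $\sigma$ and $\cos\vartheta$ are positive on $V$, and $\Omega^\epsilon=\{R>\epsilon\}$, where
$$
R=|w|^2(\re\xi_1\,\re\xi_2-1)=\sigma\cos\vartheta-|w|^2 .
$$
On $\Omega^0$ we have $|w|<\cos(\arg\xi_1)\cos(\arg\xi_2)$. So $w$ and $r$ are bounded, and $\overline{\Omega^0}\subset V\cup\{w=0\}$. The function $R$ extends continuously to $\overline{\Omega^0}$ and vanishes on the boundary. At boundary points with $w\ne0$ we have $dR\ne0$. Near such points the boundaries are real-analytic and converge smoothly as $\epsilon\to0$.

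Near $w=0$ put $\ell=-\log|w|$ and $\omega=\re(e^{i\vartheta}dw)$. Since $k'(w)=\ell+O(1)$,
$$
d\vartheta=\ell\im dw+O(1)=-\ell\sin\vartheta\;\omega+O(\ell\cos\vartheta+1).
$$
Hence
\begin{align*}
dR&=\cos\vartheta\;\omega-(\sigma\sin\vartheta+\sigma'\cos\vartheta)\,d\vartheta-d|w|^2\\
&=(\cos\vartheta+\ell\sigma)\,\omega+O(\ell|w|\cos\vartheta+|w|).
\end{align*}
Where $R\ge0$, we have $\cos\vartheta+\ell\sigma\ge2\sqrt{\ell\sigma\cos\vartheta}\ge2\sqrt\ell\,|w|$. In the smooth coordinates $(x,y,z)$ given by $x+iy=e^{ir}w$, this yields
\begin{equation}\label{conormal}
dR=(\cos\vartheta+\ell\sigma)\,(dx+o(1))\quad\text{uniformly as }w\to0\text{ in }\overline{\Omega^0}\cap V.
\end{equation}

Let $q\in\partial\Omega^0\cap\{w=0\}$ and $\eta>0$. In a small neighborhood of $q$, consider a segment which starts in $\Omega^\epsilon$ and makes an angle less than $\pi/2-\eta$ with the positive $x$-axis. By \eqref{conormal}, $R$ increases along it, so it stays in $\Omega^\epsilon$. Consequently, in a box about $q$ and for small $\epsilon\geq 0$, we have $\Omega^\epsilon=\{x>h_\epsilon(y,z)\}$, with Lipschitz functions $h_\epsilon$ decreasing uniformly to $h_0$. As $\eta$ is arbitrary, $h_0$ has derivative zero wherever its graph meets $\{w=0\}$. At all other points $\nabla h_\epsilon=\Psi(h_\epsilon,y,z)$, where $\Psi=-\nabla_{y,z}R/R_x$. By \eqref{conormal}, $\Psi$ extends continuously by zero to $\overline{\Omega^0}\cap\{w=0\}$. So $h_0$ is $\cC^1$ and $h_\epsilon\to h_0$ in $\cC^1$.

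Patching local defining functions, we find that $\Omega^\epsilon\to\Omega^0$ in the $\cC^1$-sense. For small $\epsilon>0$ the set $\Omega^\epsilon$ is therefore connected, and it is strongly pseudoconvex with real-analytic boundary. The increasing union $\Omega^0$ is pseudoconvex.

\smallskip
{\it The group of $\Omega^\epsilon$, $\epsilon>0$.} The involution $\xi\mapsto\epsilon^{-1/2}(1/\xi_2,1/\xi_1)$ preserves $M_\epsilon$. It commutes with every $\gamma_s$ and with the exchange of coordinates, and it sends $w$ to $\epsilon/w$. Modulo $\Gamma$, the exchange and $\gamma_\pi$ generate a group $(\ZZ/2)^2$ which fixes $w$. The three maps thus generate $(\ZZ/2)^3$.

\smallskip
{\it The group of $\Omega^0$.} The domain $M_0$ is a convex tube. The imaginary translations and the $\gamma_s$ generate a group whose orbits are the level sets of $t=\re\xi_1\re\xi_2\in(1,\infty)$. Let $K$ be the Bergman kernel of $M_0$ on the diagonal. The biholomorphic invariant $\det\big((\log K)_{\xi_k\bar\xi_l}\big)/K$ is then a real-analytic function $\mathcal J(t)$. We find its limits from the classical formula
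$$
K(\xi)=\frac1{4\pi^2}\int_{\RR^2}e^{-2\lambda\cdot\re\xi}\Big(\int_{S}e^{-2\lambda\cdot x}dx\Big)^{-1}d\lambda
$$
for the tube over a convex base $S$.

As $t\to\infty$, the tubes $t^{-1/2}M_0$ increase to $\HH^2$, and $(\sqrt t,\sqrt t)$ corresponds to $(1,1)$. For $t\to1$ put $\eta=\sqrt t-1$ and substitute $\re\xi_{1,2}=1+\eta X\pm\sqrt\eta\,Y$. The point $(\sqrt t,\sqrt t)$ becomes $(1,0)$, and the bases become $\{X>0,\ Y^2<2X+\eta X^2\}$. These shrink to the region bounded by a parabola, whose tube is biholomorphic to the ball. In both cases monotone and dominated convergence show that the kernels converge with their derivatives. So $\mathcal J(t)$ tends to the value $4\pi^2$ of the bidisc as $t\to\infty$, and to the value $9\pi^2/2$ of the ball as $t\to1$.

In particular $\mathcal J$ is not constant. The level sets of $t$ are thus the components of the level sets of an invariant, and every $\Phi\in\Aut(M_0)$ permutes them. The Bergman length of $dt$ depends only on $t$, so there is a reparametrization $s=s(t)$ with $|ds|=1$. Then $s\circ\Phi=\pm s+\text{const}$. A reflection would exchange the two limits of $\mathcal J$, and a nonzero translation would make $\mathcal J$ periodic in $s$. Both are impossible, so $t\circ\Phi=t$.

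It follows that $\Phi$ preserves the flat nondegenerate Hermitian form $\partial\bar\partial t$, and so is affine. By unique factorization of the polynomial $t$, it is composed of an imaginary translation, some $\gamma_s$, and possibly the exchange. If $\Phi$ normalizes $\Gamma$, it fixes the origin, which is the only fixed point of $\gamma_{2\pi}$ in $\CC^2$. Since $M_0$ is the universal cover of $\Omega^0$, we conclude that
$$
\Aut(\Omega^0)\cong(\RR/2\pi\ZZ)\rtimes\ZZ/2\cong O(2).
$$
Finally, $O(2)$ contains no copy of $(\ZZ/2)^3$, because $SO(2)$ has index two and contains only one involution.
\end{proof}

The boundary of this $\Omega_0$ contains the annulus $\{w=0,\ |r|<\pi/2\}$, which makes $\Omega_0$ exceptional. The example shows that the H\"older condition and the homological condition in Theorem \ref{main} cannot both be dropped. It does not decide whether either one can be dropped alone.

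\end{document}
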